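# Stability of perpendicular stripes in a coupled driven diffusive system

Claude

*Autonomous unpublished manuscript*

## Abstract

We study stripes perpendicular to the drive in the continuum model of a driven binary mixture introduced by Freire Oliveira, Dickman, Lavrentovich and Zia. From numerical integration, those authors concluded that such stripes require a nonzero difference $\Delta v$ between the characteristic velocities of charge and density, and that $\Delta v$ must exceed a threshold. We reduce the noiseless equations at weak drive to a free-boundary problem and determine the linear stability of the stripes at all wavevectors. For narrow stripes we obtain sharp conditions on all three drive couplings. They show that $\Delta v\neq0$ is not necessary: when the fourth-order density term is negligible, as it is near the critical density, stable stripes exist at $\Delta v=0$ whenever the nonlinear couplings satisfy $0<g_0<2g_-$. For $g_0=0$ we obtain the dispersion relation in closed form. Stripes of every width are then unstable for $0<\Delta v<\Delta v^*=g_-D_+/\lambda$. This formula gives $0.068$ where the numerical estimate is $0.08(2)$. Somewhat above the threshold, Eckhaus and varicose instabilities bound a window of stable wavenumbers proportional to the drive.

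## I. Introduction

Systems held far from equilibrium often develop patterns whose length scale appears nowhere in their microscopic rules [1]. Driven diffusive systems offer simple settings in which to ask why. The driven Ising lattice gas separates into strips parallel to the drive [2]. The driven Widom-Rowlinson lattice gas, in which two mutually excluding species are pushed in the same direction, orders instead into stripes of finite width *perpendicular* to the drive [3]. Its disordered phase already has a preferred wavenumber. This was traced to the difference $\Delta v$ between the velocities of charge and density fluctuations [4].

Freire Oliveira, Dickman, Lavrentovich and Zia [5] proposed continuum equations for the ordered phase and integrated them numerically. They concluded that perpendicular stripes require $\Delta v\ne0$, even when the nonlinear drive couplings $g_0$ and $g_-$ are present. They also found a threshold in $\Delta v$, which they estimated at one density, and observed that a very small $g_0$ destroys the stripes. To our knowledge, no analytical stability theory exists for these stripes.

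Traveling patterns and arrested coarsening also occur in the convective [6] and nonreciprocal [7-9] Cahn-Hilliard models, which have different couplings. The closest antecedent of our method is the work of Yeung, Mozos, Hernández-Machado and Jasnow [10]. For a single driven field, they used matched asymptotics [11] to show that a weak drive produces a current along an interface and modifies the Gibbs-Thomson relation. We extend this approach to two conserved fields and to periodic arrays of interfaces. We also use an integrating factor of the kind employed for active phase separation [12].

The result is a set of explicit stability conditions that replaces the numerical criterion of Ref. [5]. Section II introduces the free-boundary problem, Sec. III presents the conditions, and Sec. IV discusses their scope. The derivations are given in Appendices A-E.

## II. Sharp-interface description

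### A. Model specification

The density and charge fluctuations of Ref. [5] obey

$$
\begin{aligned}
\partial_t\phi_+&=D_+\nabla^2\phi_+-\Gamma_+\nabla^4\phi_+-\lambda\nabla^2\phi_-^2-g_-\partial_x\phi_-^2,\\
\partial_t\phi_-&=D_-\nabla^2\phi_--\Gamma_-\nabla^4\phi_--\Delta v\,\partial_x\phi_-+\lambda\nabla\!\cdot\!(\phi_-\nabla\phi_+)+g_0\partial_x(\phi_+\phi_-).
\end{aligned}\tag{1}
$$

We omit the noise and, as Ref. [5] does at high density, the term in $\partial_x\phi_+^2$. In the ordered phase $D_-<0$, while $D_+,\Gamma_-,\lambda>0$ and $\Gamma_+\ge0$. The couplings $\Delta v$, $g_-$ and $g_0$ are proportional to the drive.

We move with velocity $\Delta v$ and measure lengths in units of $\xi=(2\Gamma_-/|D_-|)^{1/2}$ and times in units of $\xi^2/|D_-|$. We write $\phi_-=\phi_bu$ and $\phi_+=|D_-|p/\lambda$, where $\pm\phi_b$ are the undriven coexisting charges. Then

$$
\begin{aligned}
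\partial_tu&=-\nabla^2(u+\tfrac12\nabla^2u)+\nabla\!\cdot\!(u\nabla p)+G_0\partial_x(pu),\\
\tau\partial_tp&=\nabla^2Q+\partial_x\!\left[Vp-\tfrac K2G(u^2-1)\right],\\
Q&\equiv p-\Gamma\nabla^2p-\tfrac K2(u^2-1),
\end{aligned}\tag{2}
$$

with

$$
V=\frac{\xi\Delta v}{D_+},\quad G=\frac{\xi g_-}{\lambda},\quad G_0=\frac{\xi g_0}{\lambda},\quad
\tau=\frac{|D_-|}{D_+},\quad \Gamma=\frac{\Gamma_+}{D_+\xi^2},\quad K=\frac{2\lambda^2\phi_b^2}{|D_-|D_+}.
$$

An undriven flat interface, with $u_0(\pm\infty)=\pm1$ and $p_0(\pm\infty)=0$, satisfies

$$
u_0'+\tfrac12u_0'''=u_0p_0',\qquad p_0-\Gamma p_0''=\tfrac K2(u_0^2-1).\tag{3}
$$

For $\Gamma=0$ the solution is $u_0=\tanh z$ and $p_0=-\frac32\operatorname{sech}^2z$, with $K=3$. In this case we take $\tau\le0.26$, and Appendix E proves that the interface is linearly stable. With the coefficients of Ref. [5], both $\Gamma$ and $\tau$ vanish at the critical density.

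For $\Gamma>0$ we assume that the undriven interface keeps the properties it has at $\Gamma=0$. That is, it is odd in $u$, nondegenerate and stable, with $\int p_0<0$, $K>1$, $K\tau<1$ and a positive capillary coefficient $d$, defined below.

### B. Weak-drive limit

Consider stripes of width $\ell=1/\eta\gg1$, with $V,G,G_0=O(\eta)$. Inside a stripe, $u=\pm(1+w)$, and $w$ and $p$ are $O(\eta)$. Define

$$
W=(K-1)w,\qquad h=p-w=Q+W,\qquad \varepsilon=\frac{K(V-G)}{K-1}.
$$

From now on we measure lengths in units of $\ell$, times in units of $\ell^3$, and the small fields and drive couplings in units of $1/\ell$. The bulk equations are

$$
\begin{aligned}
\eta\,\partial_tw&=\nabla\!\cdot\!\mathbf C,&\mathbf C&=\nabla h+G_0p\,\hat{\mathbf x},\\
\eta\tau\,\partial_tp&=\nabla\!\cdot\!\mathbf F,&\mathbf F&=\nabla Q+(VQ+\varepsilon W)\hat{\mathbf x}.
\end{aligned}\tag{4}
$$

Let an interface have normal $\mathbf n$, pointing from side $L$ to side $R$, curvature $\kappa=\nabla\cdot\mathbf n$ and normal velocity $v_n$. Write $[X]=X_R-X_L$. Appendix A gives

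$$
\begin{gathered}
[Q]=Jn_x,\qquad W_R=-W_L=-d\kappa+\tfrac12(\Delta-J)n_x,\\
[\mathbf n\cdot\mathbf F]=-J\kappa n_x,\qquad 2v_n=-\mathbf n\cdot(\mathbf C_R+\mathbf C_L).
\end{gathered}\tag{5}
$$

The three constants are integrals over the undriven profile:

$$
\begin{gathered}
J=-(V-G)\!\int\! p_0,\qquad d=\tfrac14\!\int\! u_0'^2-\frac\Gamma K\!\int\! p_0'^2,\\
\Delta=\frac2K\Big[(V-G)\!\int\! p_0^2-G\Gamma\!\int\! p_0'^2\Big]-G_0\!\int\! u_0^2p_0 .
\end{gathered}\tag{6}
$$

For $\Gamma=0$ they are $J=3(V-G)$, $d=1/3$ and $\Delta=2(V-G)+G_0$.

The constant $J$ measures the excess density current carried by an interface. For *every* $\Gamma_+$, it changes sign at

$$
\Delta v^*=g_-D_+/\lambda.\tag{7}
$$

The attraction between interfaces that causes one-dimensional coarsening is exponentially small in $\ell$ and does not enter.

## III. Stability of perpendicular stripes

Perpendicular stripes are uniformly translating solutions of Eqs. (4) and (5) with unit spacing. We displace the $j$th interface by $\zeta e^{ij\theta+iky+\sigma t}$, with $|\theta|\le\pi$. We call the stripes stable if $\operatorname{Re}\sigma<0$ for all modes other than the neutral ones required by translation invariance and the two conservation laws.

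Interfacial modes have $\sigma=O(1)$. There are also fast modes, which are treated in Appendix E. We use the abbreviations

$$
c_x=x\coth x,\qquad s_x=x/\sinh x,\qquad q^2=\theta^2+k^2 .
$$

### A. Narrow stripes with all three couplings

Let the scaled couplings $V,G,G_0$ be of order $\alpha\ll1$, with fixed ratios. The stripes are then much wider than an interface, but narrow on the scale set by the drive. Appendix B shows that three kinds of perturbation decide their stability.

For longitudinal perturbations ($k=0$),

$$
\operatorname{Re}\sigma=-\frac{4J(V-G_0)\sin^2(\theta/2)}{V^2+4\tan^2(\theta/2)}.\tag{8}
$$

For long varicose perturbations ($\theta=\pi$, $k\to0$), in which neighboring interfaces move oppositely,

$$
\sigma=\tfrac14G_0\Delta_1k^2,\qquad \Delta_1=\Delta+\frac{(K-3)(J-\Delta)}{3(K-1)}.\tag{9}
$$

For $q\ll1$, the displacement couples to the conserved density, and

$$
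(\sigma+i\Delta\theta+2dk^2)(\eta\tau\sigma+q^2-iV\theta)=J\theta^2(G_0+i\theta).\tag{10}
$$

**Narrow stripes are stable at all wavevectors if**

$$
J(V-G_0)>0,\qquad G_0\Delta_1<0,\qquad JG_0<2dV^2,\tag{11}
$$

**and they are unstable if any of these inequalities is reversed.**

For $\Gamma=0$ we have $\Delta_1=\Delta$, and the second inequality implies $JG_0<0$ and hence the third. With $v_0=g_0D_+/\lambda$, the criterion becomes

$$
(\Delta v-\Delta v^*)(\Delta v-v_0)>0,\qquad v_0\,(2\Delta v-2\Delta v^*+v_0)<0.\tag{12}
$$

For positive $g_0$ and $g_-$, the signs used in Ref. [5], this reads

$$
\Delta v<\frac{D_+}{\lambda}\min\left(g_0,\ g_--\tfrac12g_0\right).\tag{13}
$$

**Stable perpendicular stripes therefore exist at $\Delta v=0$ whenever $0<g_0<2g_-$.** The inequalities are strict, so the conclusion persists for small $\Gamma$.

The mechanism can be read from Eq. (10). Compressing the array concentrates the interfacial currents and changes the density. Through $g_0$, the density changes the velocity of the interfaces. For $JG_0<0$ this feedback is restoring, and it produces damped compression waves with no need for a velocity difference.

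### B. Stripes of any width for $g_0=0$

Reference [5] found that $g_0=0$ best reproduces the lattice models. By reflection we may take $V\ge0$. Define

$$
\beta=V-\varepsilon,\qquad b=\beta/2,\qquad \nu=\varepsilon/\beta,\qquad \gamma^2=k^2+b^2 .
$$

For $\beta\neq0$, Appendix C gives the interfacial dispersion relation at leading order in $\eta$, with no expansion in the scaled couplings:

$$
\sigma=-dk^2(c_k+s_k\cos\theta)-is_k\sin\theta\,(\Delta+T/N),\tag{14}
$$

where

$$
\begin{aligned}
T&=\tfrac12Jk^2+\nu\Delta U-(J+\nu\Delta)X+\nu dk^2\big[s_\gamma\sinh(b+i\theta)-b-is_k\sin\theta\big],\\
N&=(1+\nu)\big[c_\gamma-s_\gamma\cosh(b+i\theta)\big]-\nu U,\\
U&=c_k-s_k\cos\theta,\qquad X=c_\gamma c_b-b^2-s_\gamma s_b\cos\theta .
\end{aligned}
$$

At $k=0$ this yields

$$
\operatorname{Re}\sigma=\frac{VB\,(1-\cos\theta)\sin^2\theta}{2|N|^2},\qquad B=\nu\Delta(1-s_b^2)-Js_b^2.\tag{15}
$$

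*Threshold.* At $V=0$ the longitudinal modes are undamped at this order. For $0<V<G$, the quantities $J$, $\nu$ and $\Delta$ are all negative, so $B>0$. **Stripes of every width are thus unstable for $0<\Delta v<\Delta v^*$, whatever the value of $\Gamma_+$.**

*Upper bound on the width.* For the rest of this subsection, let $\Gamma=0$ and $1<r<3$, where $r=\Delta v/\Delta v^*$. Then $J=2\varepsilon$, $\Delta=4\varepsilon/3$ and $\nu=3(r-1)/(3-r)$. The condition $B<0$ becomes

$$
\left(\frac{\sinh b}{b}\right)^2<\frac{r+1}{2(r-1)},\qquad b=\frac{(3-r)\,g_-\,\xi\ell}{4\lambda},\tag{16}
$$

where $\xi\ell$ is the width in the original units. Wider stripes suffer an Eckhaus instability. Appendix C proves that when Eq. (16) holds, Eq. (14) is damped for every $k>0$ as well. For $r\le4/3$ the fast modes are also damped (Appendix E).

*Lower bound on the width.* At $\theta=\pi$, Eq. (14) has no term of order $k^2$. The next order in $\eta$ therefore decides the fate of the longest varicose modes. Appendix D gives

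$$
\begin{gathered}
\sigma\simeq-\tfrac12\eta\,\mathcal Dk^2-\tfrac12dk^4,\qquad
\mathcal D=\frac{(V+I)B}{(1+\nu)c_b-\nu}+\Delta I,\\
I=(J+\nu\Delta)\frac{c_b-1}{2b^2}-\frac{(1+\nu)\Delta}{6}.
\end{gathered}\tag{17}
$$

For narrow stripes, $\mathcal D\to-2\varepsilon V-2\varepsilon^2/27<0$. This instability is weak, and it needs a transverse system size of order $\xi\ell^{3/2}$.

**For $1<r\le4/3$, stripes in the infinite plane are stable if $B<0<\mathcal D$, and unstable if either inequality is reversed.**

At the Eckhaus edge $B=0$, and $\mathcal D>0$ reduces to

$$
9(c_b-1)/b^2>2+s_b^2 .\tag{18}
$$

Whenever this holds, a stable window lies just inside the edge. It holds at $r=6/5$ ($2.23>2.18$) and at $r=4/3$ ($2.39>2.29$), and it becomes an equality at $r\approx1.15$. At $r=4/3$ the window is approximately $2.03<b<2.06$. The corresponding wavenumber of the charge pattern is

$$
q^*=\frac{\pi}{\xi\ell}=\frac{\pi(3-r)}{4b}\,\frac{g_-}{\lambda}.\tag{19}
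$$

Since $r$ does not depend on the drive strength, $q^*$ is proportional to the drive.

### C. Comparison with numerical integration

At mean density $0.7$, the coefficients of Ref. [5] give $D_+=0.1355$. With the values $\lambda=1$ and $g_-=0.5$ used there, Eq. (7) gives $\Delta v^*=0.068$. The reported threshold is $0.08(2)$, and our formula has no adjustable parameter.

Our results also suggest why a very small $g_0$ destroys the stripes. For narrow stripes with $\Delta v>\Delta v^*$, any $g_0>0$ violates Eq. (12) at leading order. The competing term in Eq. (17) is smaller by a factor $\eta$.

These comparisons are only consistency checks, because those runs have $\xi g_-/\lambda\approx0.49$ and $\Gamma\approx0.19$. At such couplings no width satisfies $\xi\ll\xi\ell\ll\lambda/g_-$. The stable stripes we find at $\Delta v=0$ therefore do not conflict with those data. They show that the necessity of $\Delta v\neq0$ does not extend to the model in general.

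## IV. Discussion and conclusion

At weak drive, the stability of perpendicular stripes is governed by the density current that the interfaces carry and by the response of the interfaces to the density. The relevant combinations are $\Delta v-g_-D_+/\lambda$ and $\Delta v-g_0D_+/\lambda$. For $g_0=0$ they give a threshold in $\Delta v$ and a selected wavelength. For $g_0\ne0$ they allow stable stripes with no velocity difference at all.

The reduction to Eqs. (4) and (5), and the expansions in Appendices B and D, are systematic asymptotic derivations. We have not proved their convergence. The inequalities in Appendices C and E are exact for the problems stated there.

Our analysis concerns linear stability without noise. It does not determine which pattern grows from random initial data, and it does not exclude oblique stripes. These questions, and the extension to strong drive, remain open.

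## Appendix A: Matched expansion and interface conditions

Here we use the units of Eq. (2), with $z$ the distance along $\mathbf n$. In the interfacial layer $\nabla^2=\partial_z^2+\kappa\partial_z+O(\eta^2)$. The interface velocity and the nonconstant parts of the outer fluxes are $O(\eta^2)$. Through $O(\eta)$, the normal fluxes in the layer therefore vanish:

$$
\begin{aligned}
Q'&=n_x\mathcal J,\qquad \mathcal J=-(V-G)p_0-G\Gamma p_0'',\\
(u+\tfrac12u''+\tfrac12\kappa u')'&=u\,(p'+G_0n_xp).
\end{aligned}\tag{A1}
$$

We used Eq. (3) to simplify $\mathcal J$. Integrating the first line gives $[Q]=Jn_x$.

Multiply the second line by $u$. In the term $u^2p'$, substitute $u^2=1+(2/K)(p-\Gamma p''-\Gamma\kappa p'-Q)$. Integration across the layer then gives, to $O(\eta)$,

$$
[w]-\frac\kappa2\!\int\! u_0'^2=[p]-\frac{2\Gamma\kappa}K\!\int\! p_0'^2+\frac2K\!\int\! Q'p_0+G_0n_x\!\int\! u_0^2p_0 .
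$$

This is $[h]=-2d\kappa+\Delta n_x$, with the constants of Eq. (6).

The undriven profile is invariant under $(z,u)\to(-z,-u)$, while all the first-order sources in Eq. (A1) change sign. By nondegeneracy, the correction to $u$ is even in $z$, up to a translation. Hence $W_R=-W_L$. Together with $[W]=[h]-[Q]$, this gives the second condition in Eq. (5).

Let $\mathbf t$ be the tangent and $s$ the arclength. The layer adds $-Jt_x$ to the integrated tangential component of $\mathbf F$. Conservation of $p$ at $O(\eta^2)$ then requires $[\mathbf n\cdot\mathbf F]=J\partial_st_x=-J\kappa n_x$.

The corresponding excess of charge current is proportional to $\int u_0p_0=0$. The bulk charge current is $\mp\mathbf C$ where $u\simeq\pm1$. Charge conservation thus gives the last condition in Eq. (5).

## Appendix B: Narrow stripes

We set $\eta=0$ except where it is shown. Adding a constant to $p$ only changes the translation velocity, so we may choose $Q_R+Q_L=0$ in the unperturbed array.

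*Longitudinal modes.* Let stripe $j$, of width $\ell_j$, lie between interfaces $j$ and $j+1$. Let $Q_j$ be the mean of the two limits of $Q$ at interface $j$. It is also the mean of the two limits of $h$.

The flux $C_j$ is constant within the stripe, and $F$ is the same in all stripes. The profiles are linear up to $O(\alpha^2)$. Integrating the fluxes over a stripe gives, up to $O(\alpha^3)$,

$$
\begin{aligned}
F\ell_j&=Q_{j+1}-Q_j-J+\tfrac12V\ell_j(Q_j+Q_{j+1}),\\
C_j\ell_j&=Q_{j+1}-Q_j-\Delta+\tfrac12G_0\ell_j(Q_j+Q_{j+1}).
\end{aligned}
$$

The velocity law gives $\dot\ell_j=-(C_{j+1}-C_{j-1})/2$. Linearizing about $\ell_j=1$, $Q_j=0$, we find

$$
\sigma=-i\sin\theta\left[\Delta-J\,\frac{G_0+2i\tan(\theta/2)}{V+2i\tan(\theta/2)}\right].
$$

Its real part is Eq. (8). The exact relations also have real coefficients, so $\operatorname{Re}\sigma$ vanishes quadratically at $\theta=\pi$ to all orders in $\alpha$.

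*Varicose modes.* Tildes denote perturbations at fixed position, for $\zeta=1$, and the stripe occupies $0<z<1$. At $\theta=\pi$, integrating $\nabla\cdot\tilde{\mathbf C}=0$ over the stripe gives $\sigma=\frac12k^2\int_0^1\tilde h$.

For $k\to0$ the flux $\tilde h'+G_0\tilde p$ is constant. Antiperiodicity and integration by parts give

$$
\int_0^1\tilde h=\tfrac12[\tilde h]+G_0\int_0^1(z-\tfrac12)\,\tilde p\,dz .
$$

The unperturbed flux $h'+G_0p$ is continuous. Hence

$$
[\tilde h]=-[h']=G_0[p]=G_0\left(\Delta+\frac{\Delta-J}{K-1}\right).
$$

To leading order $\tilde Q=0$, $\tilde h=\tilde W=2(J-\Delta)(z-\frac12)$ and $\tilde p=K\tilde h/(K-1)$. Substitution gives Eq. (9).

*Long waves.* Averaged over many stripes, $W$ vanishes at leading order, and $h$ and $p$ both equal $Q$. There are $1-\partial_x\zeta$ interfaces per unit length. Each contributes a jump $\Delta-2d\kappa$ to $h$ and an amount $-J\hat{\mathbf x}$ to the mean of $\mathbf F$. Therefore

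$$
\begin{aligned}
\partial_t\zeta&=-\Delta\partial_x\zeta+2d\,\partial_y^2\zeta-\partial_xQ-G_0Q,\\
\eta\tau\partial_tQ&=\nabla^2Q+V\partial_xQ+J\partial_x^2\zeta,
\end{aligned}
$$

which gives Eq. (10). Translation invariance and conservation of $p$ forbid terms of lower order in the gradients.

*Sufficiency for $q\ge q_0$.* Fix a small $q_0$. For $q\geq q_0$, $\sigma$ is a regular perturbation of the undriven rate $-dk^2(c_k+s_k\cos\theta)$. Reflection and complex conjugation show that $\operatorname{Re}\sigma$ is even in $\alpha$ and in $\theta$. For bounded $k$, Eqs. (8) and (9) thus give

$$
\begin{aligned}
\operatorname{Re}\sigma={}&-dk^2\left[k\tanh\tfrac k2+2s_k\cos^2\tfrac\theta2\right]-J(V-G_0)\cos^2\tfrac\theta2\,[1+O(\alpha^2)]\\
&+\tfrac14G_0\Delta_1k^2+k^2\,O\!\left(\alpha^4+\alpha^2k^2+\alpha^2\cos^2\tfrac\theta2\right).
\end{aligned}
$$

Under Eq. (11), each explicit term is nonpositive, and together they dominate the errors. For large $k$ the capillary term $-dk^3$ dominates.

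*Sufficiency for $q\le q_0$ and $V\ne0$.* As $\eta\to0$, the two roots of Eq. (10) separate uniformly in $q$. One is the damped density mode $\sigma\simeq-(q^2-iV\theta)/\eta\tau$. The other has

$$
\operatorname{Re}\sigma=-2dk^2+J\theta^2\,\frac{G_0k^2-(V-G_0)\theta^2}{q^4+V^2\theta^2}.\tag{B1}
$$

The first and third inequalities in Eq. (11) make this negative. Omitted terms change the coefficients by relative amounts $O(\alpha^2,q^2)$ and add $O(\alpha^2q^2)$, which Eq. (B1) dominates.

*Sufficiency for $q\le q_0$ and $V=0$.* Now $JG_0<0$, and the roots do not separate at the smallest $q$. Suppose that one of them is imaginary, $\sigma=i\omega$. The imaginary and real parts of Eq. (10) are

$$
\begin{aligned}
(\omega+\Delta\theta)q^2+2d\eta\tau k^2\omega&=J\theta^3,\\
\eta\tau\omega(\omega+\Delta\theta)&=2dk^2q^2+|JG_0|\theta^2 .
\end{aligned}
$$

The first equation gives $\omega=O(\alpha\theta)$. The left side of the second is then $O(\eta\alpha^2\theta^2)$, which is smaller than the right side for every $q\neq0$. The margin is a factor of order $1/\eta$, so the omitted corrections cannot close it. No root crosses the imaginary axis, and both are damped at $q=q_0$. Both are therefore damped for $0<q\le q_0$.

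*Necessity.* Reversing the first or second inequality in Eq. (11) makes Eq. (8) or Eq. (9) positive. Reversing the third makes Eq. (B1) positive for $k^2\ll|V\theta|$ and $|\theta|\ll k$. At $V=0$ the third inequality coincides with the first.

## Appendix C: Dispersion relation for $g_0=0$

*Derivation.* At $\eta=0$, write $W=(1+\nu)h+Y$. Equations (4) become

$$
\nabla^2h=0,\qquad(\nabla^2+\beta\partial_x)Y=0,\qquad\mathbf F=-\nu\nabla h-(\nabla+\beta\hat{\mathbf x})Y .
$$

The unperturbed stripes move with velocity $\Delta$, and

$$
h'=-\Delta,\qquad Y'=(J+\nu\Delta)s_be^{b(1-2z)}.\tag{C1}
$$

Let $m=(\tilde h_R+\tilde h_L)/2$. Linearizing the first line of Eq. (5), with $\kappa=k^2$, gives

$$
\tilde h_{R,L}=m\mp dk^2,\qquad
\tilde Y_{R,L}=-(1+\nu)(m-\Delta)\pm\nu dk^2-(J+\nu\Delta)s_be^{\pm b}.
$$

Solving for $\tilde Y$ within a stripe, with $\tilde Y(0)=\tilde Y_R$ and $\tilde Y(1)=e^{i\theta}\tilde Y_L$, gives

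$$
[\tilde Y'+\beta\tilde Y]=(b-c_\gamma+s_\gamma e^{-b-i\theta})\tilde Y_R+(-b-c_\gamma+s_\gamma e^{b+i\theta})\tilde Y_L .
$$

The same formula with $b=0$ gives $[\tilde h']=-2mU+2idk^2s_k\sin\theta$. The flux condition is $\nu[\tilde h']+[\tilde Y'+\beta\tilde Y]=Jk^2$, which rearranges to $N(m-\Delta)=T$. Finally, $\sigma=-(\tilde h'_R+\tilde h'_L)/2$ gives Eq. (14).

*Damping for $k>0$.* Assume $\Gamma=0$, $1<r<3$ and $B<0$. Then $\nu,b,J,\Delta>0$ and $\varepsilon<V$. Write $N=N_r-iN_i\sin\theta$ and $T=T_r+iT_i\sin\theta$, where

$$
N_i=\frac{Vs_\gamma}{2s_b},\qquad T_i=\nu dk^2y,\qquad y=s_\gamma\cosh b-s_k .
$$

Let $f_x=c_x-s_x=x\tanh(x/2)$ and $\bar f_x=c_x+s_x=x\coth(x/2)$. Then

$$
\operatorname{Re}\sigma=-dk^2\big[f_k+s_k(1+\cos\theta)\big]+s_k\sin^2\theta\,\frac{N_iT_r+T_iN_r}{N_r^2+N_i^2\sin^2\theta}.\tag{C2}
$$

We need three elementary facts.

1. The product formula for $\sinh x/x$ gives $s_ks_b\le s_\gamma\le s_b$. In particular, $y\ge0$.

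2. With $q_n=2\pi n$,
$$
\frac1{c_\gamma-s_\gamma\cosh b}=2\sum_{n\in\mathbb Z}\frac{k^2+q_n^2}{(k^2+q_n^2)^2+4b^2q_n^2}.
$$
At fixed $k$ the sum is largest for $b=0$, so $c_\gamma-s_\gamma\cosh b\ge f_k$. It follows that $N_r\ge(1-\cos\theta)(s_k+\nu y)$.

3. The partial fraction expansions of $f_x$ and $\bar f_x$ show that both are increasing and concave in $x^2$. Let $X_0$ be the value of $X$ at $\theta=0$. Using $f_x\bar f_x=x^2$ and $\bar f_k\le2+k^2/6$, we obtain
$$
\frac{k^2}2-X_0=\tfrac12(f_\gamma-f_b)(\bar f_\gamma-\bar f_b)\le\tfrac12f_k(\bar f_k-2)=\frac{k^2}2-f_k\le\frac{k^2f_k}{12}.
$$

Now decompose

$$
\begin{aligned}
T_r={}&J\left(\tfrac12k^2-X_0\right)-\nu\Delta(X_0-f_k)+\nu bdk^2\left(\frac{s_\gamma}{s_b}\cos\theta-1\right)\\
&+(1-\cos\theta)\big[\nu\Delta(s_k-s_\gamma s_b)-Js_\gamma s_b\big].
\end{aligned}
$$

The second and third terms are nonpositive by facts 3 and 1. The last bracket is at most $Bs_\gamma/s_b<0$. Hence $T_r\le Jk^2f_k/12$.

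Since $s_k/N_i\le2/V$, the $T_r$ term in Eq. (C2) is at most $Jk^2f_k/6V=(\varepsilon/V)\,dk^2f_k$. By fact 2, the $T_i$ term is at most $dk^2s_k(1+\cos\theta)\,\nu y/(s_k+\nu y)$. Therefore

$$
\operatorname{Re}\sigma\le-dk^2\left[\Big(1-\frac\varepsilon V\Big)f_k+\frac{s_k^2(1+\cos\theta)}{s_k+\nu y}\right]<0\qquad(k>0).
$$

Keeping the negative term in $B$ shows that the damping is at least of order $q^2$ near the origin. Near $(k,\theta)=(0,\pi)$ it is of order $(\pi-\theta)^2+k^4$. Corrections in $\eta$ can thus matter only through a $k^2$ term at $\theta=\pi$.

## Appendix D: Varicose mode at next order

Take $\Gamma=G_0=0$ and return temporarily to the units of Eq. (2). The charge equation is

$$
\partial_tu=\nabla^2\mu+\nabla\cdot(u\nabla Q),\qquad \mu=u^3-u-\tfrac12\nabla^2u .
$$

Integrating its linearization over one width, with $\int\tilde u=-2$, gives

$$
\sigma=\tfrac12k^2\int\mathcal G\,dz,\qquad\mathcal G=\tilde\mu+u\tilde Q .
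$$

To order $k^2$, we may evaluate $\mathcal G$ on the neutral mode that makes alternate widths unequal. By symmetry, this mode leaves the wave speed $c$ unchanged.

A traveling wave satisfies $\mu'+u(Q'+c)=\text{const}$. The function $\Pi=u\mu-\frac14(u^2-1)^2+\frac14u'^2$ obeys $\Pi'=u\mu'$. Define

$$
\mathcal P=\tilde\Pi+u^2\tilde Q,\qquad\mathcal S=\tilde u(Q'+c)-u'\tilde Q .
$$

Then, exactly, and for some constant $A$,

$$
\mathcal G'=A-\mathcal S,\qquad\mathcal P'=Au-2u\mathcal S.\tag{D1}
$$

In the bulk, $\mathcal P=u\mathcal G$. We write $\mathcal G=\pm H$ where $u\simeq\pm1$, so that $H\simeq\tilde h$.

In the layer, the mode is a translation plus a shift of $Q$ by $m-c$. To the required accuracy $Q'+VQ+\varepsilon u^2$ is constant, so

$$
\tilde u=-u',\qquad\tilde Q=-Q'+(m-c)(1-Vz).
$$

Thus $\mathcal S=-u'[m-(m-c)Vz]$. The odd term $Au$ does not contribute to the jump of $\mathcal P$. Using $\int z(u_0^2)'dz=2$, we find $[\mathcal P]=2m[w]-2V(m-c)$. Since also $[\mathcal P]=[H]+m[w]$,

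$$
[H]=m[w]-2V(m-c).
$$

In the layer $\mathcal G\simeq mu_0$ is odd, so the layer adds nothing to $\int\mathcal G$. In the bulk, $Q'+c=-W'$, and Eq. (D1) gives $H'=A+\frac12W'\tilde h$.

We now restore the scaled variables. In them, $c=\Delta$, $\tilde h=-2m(z-\frac12)$ and $[w]=-\frac12\int_0^1W'$. Both $[H]$ and the nonconstant part of $H'$ carry one factor of $\eta$. Hence

$$
\int_0^1H=\tfrac12[H]-\int_0^1(z-\tfrac12)H'\,dz=-\eta\left[V(m-\Delta)+m\int_0^1W'z(1-z)\,dz\right].
$$

By Eq. (C1), the last integral equals $I$. At $(k,\theta)=(0,\pi)$ we have $m-\Delta=T/N=B/[(1+\nu)c_b-\nu]$. This gives Eq. (17).

## Appendix E: Fast modes

*Bulk modes.* For $\sigma=O(1/\eta)$ the interfaces are frozen. The perturbation $W$ vanishes on them, while $Q$ and $\partial_xQ$ are continuous. For $G_0=0$,

$$
\begin{aligned}
\eta\,\partial_tW&=(K-1)\nabla^2(W+Q),\\
\eta\tau\,\partial_tQ&=\nabla^2Q+V\partial_xQ+\varepsilon\partial_xW-K\tau\nabla^2(W+Q).
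\end{aligned}
$$

Let $a=\max(K\tau,1-K\tau)$ and $E=a\|\nabla W\|^2/[2(K-1)]+\tau\|\nabla Q\|^2/2$, with norms taken over one stripe. The term in $V$ does not contribute to $\dot E$. The Dirichlet condition gives $\|\partial_xW\|\le\|\nabla^2W\|/\pi$. Therefore

$$
\eta\dot E\le-a\|\nabla^2W\|^2-(1-K\tau)\|\nabla^2Q\|^2+\Big(a-K\tau+\frac{|\varepsilon|}\pi\Big)\|\nabla^2W\|\,\|\nabla^2Q\| .
$$

The right side is negative definite under either of two conditions:

- $K\tau\le\frac12$ and $|\varepsilon|<\pi$;
- $\frac12\le K\tau<1$ and $|\varepsilon|<2\pi\sqrt{K\tau(1-K\tau)}$.

For $K=3$ and $\tau\le0.26$, it suffices that $|\varepsilon|<2.6$.

At the Eckhaus edge, $\varepsilon=3b/(s_b^{-2}-1)$, which decreases with $b$. For $r\le4/3$ the edge has $b>2.05$, so $\varepsilon<2.5$ throughout the range (16).

For narrow stripes, a nonzero $G_0$ is a small perturbation of this damped problem. The only fast mode whose rate tends to zero is the density mode at $q\to0$, which is included in Eq. (10).

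*Modes on the scale of the interface.* At leading order these do not feel the drive. For $\Gamma=0$, in the units of Eq. (2), they obey

$$
\sigma\tilde u=\nabla^2\mathcal L\tilde u+\nabla\cdot(u_0\nabla\tilde Q),\qquad\tau\sigma(\tilde Q+3u_0\tilde u)=\nabla^2\tilde Q,
$$

where $\mathcal L=-\frac12\nabla^2+2-3\operatorname{sech}^2z$. The two lowest eigenvalues of this Pöschl-Teller operator give $\mathcal L\ge0$ on even functions and $\mathcal L\ge3/2$ on odd ones. Its kernel is the translation mode. The two parities decouple.

Suppose that $\operatorname{Re}\sigma\ge0$ and $\sigma\ne0$. Let $\|\tilde u\|_{-1}^2=\langle\tilde u,(-\nabla^2)^{-1}\tilde u\rangle$. Pairing the first equation with $(-\nabla^2)^{-1}\tilde u$ gives

$$
|\sigma|^2\|\tilde u\|_{-1}^4+\langle\tilde u,\mathcal L\tilde u\rangle^2\le\|\tilde u\|_{-1}^2\|\nabla\tilde Q\|^2.\tag{E1}
$$

The Fourier transform of the second equation gives two bounds:

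$$
\|\nabla\tilde Q\|^2\le\tfrac92\tau|\sigma|\,\|\tilde u\|^2,\qquad\|\nabla\tilde Q\|\le3\tau|\sigma|\,\|u_0\tilde u\|_{-1}.
$$

For odd $\tilde u$, the left side of Eq. (E1) is at least $3|\sigma|\,\|\tilde u\|_{-1}^2\|\tilde u\|^2$. The first bound then forces $\tau\ge2/3$.

For even $\tilde u$, we use the following inequality, valid for odd $\psi$:

$$
\int|(u_0\psi)'|^2=\int u_0^2|\psi'|^2+2\int u_0^2u_0'|\psi|^2\le\tfrac32\int|\psi'|^2 .
$$

To prove it, set $\psi_*=\int_0^{u_0}dt/(\frac32-t^2)$. For $z>0$ we have $0<\psi_*<1$, and

$$
-\big[(\tfrac32-u_0^2)\psi_*'\big]'=2u_0u_0'\ge2u_0^2u_0'\psi_* .
$$

Multiplying by $|\psi|^2/\psi_*$ and integrating by parts gives the inequality.

By duality, $\|u_0\tilde u\|_{-1}\le\sqrt{3/2}\,\|\tilde u\|_{-1}$. Equation (E1) and the second bound then force $\tau\ge(3\sqrt{3/2})^{-1}>0.27$. Hence no such mode exists for $\tau\le0.26$.

Finally, plane waves of wavenumber $P$ in either bulk phase satisfy

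$$
\tau\sigma+P^2=\frac{3\tau P^2\sigma}{\sigma+2P^2+P^4/2}.
$$

For $\operatorname{Re}\sigma\ge0$, the left side has modulus at least $P^2$ and the right side at most $3\tau P^2$. These waves are therefore damped for $\tau<1/3$.
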